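\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{pratt}{Pratt's theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}

\title{\scshape Economic environments and risk attitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

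\begin{document}
\maketitle

\begin{abstract}
Which economic environments make people more willing to take risks? I answer this question for arbitrary single-person decision problems, in which the decision-maker may commit, learn, search and trade, before and after her risky prospect resolves. An environment reduces risk-aversion whatever her utility function if and only if it amounts to a menu of outside options: all that she can usefully do with her prize is to keep it, or swap it for a lottery on terms that do not depend on it. Among environments in which she acts ex post, only exogenous ceilings always increase risk-aversion. With two or more goods, the first characterisation holds even if only risk-averse decision-makers are considered, and an ex-post environment that merely preserves their indifferences must be a menu of outside options.
\end{abstract}

\section{Introduction}

People who take a risk rarely just consume its proceeds. An entrepreneur may reinvest, hedge, sell up or look for a job. A household adjusts its spending and its hours of work, and an investor rebalances. Some of these decisions are made before the risk resolves, some after, and some on partial information. Together they form the \emph{environment} in which the risk is taken. The environment drives a wedge between a decision-maker's `true' risk attitude, which concerns final outcomes, and her effective risk attitude, which governs her choice among prospects.

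When can this wedge be signed without knowing her utility function? Curello, Sinander and Whitmeyer (2025), henceforth CSW, show that an exogenous outside option always reduces risk-aversion, and that nothing else does among transformations that replace each prize with a fixed lottery. But under such a transformation, everyone who wins a given prize ends up with the same lottery. This excludes any decision on which people with different risk attitudes might disagree, and with it most of the economics of search, investment, insurance and commitment.

In this paper, I answer the question for all single-person environments. An environment is any set of policies, where a policy says which lottery over final outcomes results from each prize. No structure or regularity is imposed, and effective preferences need not be expected-utility. The main theorem states that an environment reduces risk-aversion for every utility function if and only if it amounts to a \emph{menu of outside options.} Each item on such a menu lets the decision-maker keep her prize with some probability, and otherwise replaces it with a given lottery. The menu depends neither on her prize nor on her utility function. She may be more or less well informed about her prize when she chooses from it.

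This class is much larger than CSW's. It contains risky outside options and sequential search, and a single member can produce any finite profile of (Lipschitz) decreases of risk-aversion across a population. Its effect on risk-taking extends beyond expected utility, to exactly those preferences that satisfy Dillenberger's (2010) negative certainty independence.

The second theorem shows that the opposite question has a much narrower answer. If the decision-maker acts after seeing her prize, then the environment always increases risk-aversion if and only if it amounts to an exogenous random ceiling, the same for everybody. Ex-post choice thus adds many robust ways of reducing risk-aversion, and no robust way of increasing it.

Finally, I restrict attention to risk-averse decision-makers and bounded risks. With two or more goods, the characterisation by menus survives, and for ex-post environments it follows from a far weaker hypothesis: that indifferences between sure bundles be preserved. Such an environment can therefore move risk-aversion only downward. With a single good there are further possibilities, such as outside options that are correlated with the prize. I characterise these when the decision-maker has nothing to choose.

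\subsection{Related literature}

The closest result is CSW's Theorem~3, which treats environments with a single policy (on more general subsets of $\R$ than the intervals considered here). Effective utility is then linear in `true' utility, and their proof compares distribution functions. I borrow their idea of testing with nearly flat utilities. The main difficulty here, which is that effective utility is non-linear in `true' utility, requires a different argument.

The effect of flexibility on risk attitude has been studied since Mossin (1969) and Spence and Zeckhauser (1972).\footnote{See also Kreps and Porteus (1979) and Machina (1984) on induced preferences, Bodie, Merton and Samuelson (1992) on labour supply, and Chetty and Szeidl (2007) on commitments. On background risk, see Gollier and Pratt (1996).} Gollier, Lindsey and Zeckhauser (1997) and Gollier (2005) ask whether flexibility encourages risk-taking. They find that it need not, and give sufficient conditions. Theorems~\ref{th:main} and~\ref{th:goods} say exactly when it does so regardless of preferences. Ross (2004) shows that convex pay need not make a risk-averse agent less risk-averse, and Theorem~\ref{th:money} identifies the random pay schedules that always do.

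Two recent papers ask related questions. Whitmeyer (2026a) characterises the exogenous transformations of returns that make a growth-optimal investor bolder. Whitmeyer (2026b) derives restrictions on preferences from classical comparative statics, in the same spirit as Proposition~\ref{pr:nci}.

\subsection{Roadmap}

Sections~\ref{sec:setup} and~\ref{sec:model} give the background and the model. I characterise the environments that reduce risk-aversion in section~\ref{sec:less} (Theorem~\ref{th:main}), and those that increase it in section~\ref{sec:more} (Theorem~\ref{th:ceiling}). Section~\ref{sec:ra} concerns risk-averse decision-makers (Theorems~\ref{th:goods} and~\ref{th:money}). The full proofs of the theorems and propositions are in the appendix.

\section{Setup and background}\label{sec:setup}

Until section~\ref{sec:ra}, the set $X$ of alternatives is a non-empty open interval of $\R$, and $\overline X\coloneqq[\inf X,\sup X]$ is its closure in the extended reals. Write $\Delta(X)$ for the Borel probability measures on $X$, called lotteries, and $\Delta^0(X)$ for those with finite support. I identify each $x\in X$ with the lottery degenerate at $x$. `Increasing' is meant weakly, $\id$ is the identity, and $f^-$ and $f^+$ are the left- and right-hand derivatives of $f$.

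Let $\cV$ be the set of bounded, continuous and strictly increasing functions $X\to\R$, called \emph{risk attitudes.} Each extends continuously to $\overline X$. I use the following form of Pratt's (1964) theorem.\footnote{For `only if', consider degenerate and two-point lotteries. For `if', use Jensen's inequality.}

\begin{pratt}
Let $u,v:X\to\R$, with $v(X)$ an interval. Then $\int v\dd p\geq v(x)$ implies $\int u\dd p\geq u(x)$ for all $p\in\Delta^0(X)$ and $x\in X$ if and only if $u=\phi\circ v$ for an increasing convex $\phi:v(X)\to\R$. The same holds with both inequalities reversed and `concave' in place of `convex'.
\end{pratt}

\section{The model}\label{sec:model}

The decision-maker chooses a \emph{prospect} $p\in\Delta^0(X)$, from which a \emph{prize} $x$ is drawn. She cares only about her final \emph{outcome,} which depends on the prize, on chance, and on her other decisions.

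\begin{definition}
A \emph{policy} is a family $S=(S_x)_{x\in X}$ in $\Delta(X)$. An \emph{environment} is a non-empty set $\cS$ of policies.
\end{definition}

Here $S_x$ is the distribution of the outcome when the prize is $x$. Every single-person decision problem with outcomes in $X$ has this form, whatever its timing and information structure: each strategy induces a policy, and $\cS$ collects these. Call $\cS$ \emph{ex-post} if it is a product $\prod_{x\in X}A_x$ of sets $A_x\subseteq\Delta(X)$, as when all decisions are made after the prize is seen. Call it \emph{passive} if it is a singleton.

Write $pS\coloneqq\sum_x p(x)S_x$. A decision-maker with `true' risk attitude $v$ values the prospect $p$ and the sure prize $x$ at
\[
U_v(p)\coloneqq\sup_{S\in\cS}\int v\dd(pS)
\qquad\text{and}\qquad
Tv(x)\coloneqq U_v(x)=\sup_{S\in\cS}\int v\dd S_x .
\]
Clearly $U_v(p)\leq\int Tv\dd p$, with equality if $\cS$ is ex-post. The operator $T$ is defined on all bounded continuous functions. It is increasing and subadditive, and $T(\alpha v+\beta)=\alpha Tv+\beta$ for $\alpha>0$ and $\beta\in\R$. It is therefore 1-Lipschitz in the supremum norm.

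\begin{definition}\label{def:lra}
$\cS$ \emph{makes $v$ less risk-averse} if $\int v\dd p\geq v(x)$ implies $U_v(p)\geq U_v(x)$ for all $p\in\Delta^0(X)$ and $x\in X$. It \emph{makes $v$ more risk-averse} if the same holds with both inequalities reversed.
\end{definition}

This is the weak form of Yaari's (1969) comparison.\footnote{CSW also require that strict inequality imply strict inequality. Given the weak form, this holds exactly if $Tv$ is strictly increasing, since every prospect has a certainty equivalent under $v$.} If $\cS$ makes $v$ less risk-averse, then $Tv$ is an increasing convex transformation of $v$, by Pratt's theorem and the inequality $U_v(p)\leq\int Tv\dd p$. The converse holds if $\cS$ is ex-post.

\subsection{Menus of outside options}

A \emph{menu (of outside options)} is a non-empty set $M\subseteq[0,1]\times\Delta(X)$. A decision-maker who picks the item $(\lambda,q)$ keeps her prize with probability $\lambda$, and otherwise receives a draw from $q$. If keeping is worth $\ell$, then the menu is worth
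\[
\Phi_M(v,\ell)\coloneqq\sup_{(\lambda,q)\in M}\Bigl[\lambda\ell+(1-\lambda)\int v\dd q\Bigr].
\]

\begin{definition}
A menu $M$ \emph{represents} $\cS$ if for all $v\in\cV$ and $p\in\Delta^0(X)$,
\begin{equation}\label{eq:rep}
\Phi_M\Bigl(v,\int v\dd p\Bigr)\;\leq\;U_v(p)\;\leq\;\int\Phi_M(v,v(x))\,p(\mathrm{d}x).
\end{equation}
\end{definition}

The left-hand side is the value of choosing from $M$ before learning anything about the prize, and the right-hand side is the value of choosing from $M$ after seeing it. So \eqref{eq:rep} holds whenever the decision-maker chooses from $M$ after some signal about her prize.

\begin{example}
In CSW's model, she may swap her prize for an independent draw $K$ from $X\cup\{-\infty\}$, where $-\infty$ means `unavailable'. This is represented by the menu with one item for each threshold $t\in X$: $\lambda$ is $\PP(K\leq t)$, and $q$ is the law of $K$ given $K>t$ (arbitrary if $\lambda=1$).
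\end{example}

\begin{example}
She may instead search among risky ventures in any order, learning about them as she goes, and perhaps risking the loss of her prize while she does so. Provided that the search technology does not depend on the prize, each complete plan of search is an item $(\lambda,q)$. Different risk attitudes now pick different items when holding the same prize.
\end{example}

\begin{observation}\label{ob:rep}
$M$ represents $\cS$ if and only if $\cS$ makes every $v\in\cV$ less risk-averse and
\begin{equation}\label{eq:sure}
Tv(x)=\Phi_M(v,v(x))\quad\text{for all $v\in\cV$ and $x\in X$.}
\end{equation}
\end{observation}

\begin{proof}
Suppose that \eqref{eq:rep} holds. Degenerate $p$ gives \eqref{eq:sure}, and if $\int v\dd p\geq v(x)$, then $U_v(p)\geq\Phi_M(v,\int v\dd p)\geq\Phi_M(v,v(x))=U_v(x)$. Conversely, \eqref{eq:sure} gives the upper bound in \eqref{eq:rep}. For the lower bound, choose $x$ with $v(x)=\int v\dd p$, and note that $U_v(p)\geq U_v(x)=\Phi_M(v,\int v\dd p)$.
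\end{proof}

\section{Which environments reduce risk-aversion?}\label{sec:less}

By Observation~\ref{ob:rep}, menus of outside options always reduce risk-aversion. The main result is that nothing else does.

\begin{theorem}\label{th:main}
For any environment $\cS$, the following are equivalent:
\begin{enumerate}
\item $\cS$ makes every $v\in\cV$ less risk-averse.
\item $\cS$ is represented by a menu of outside options.
\end{enumerate}
\end{theorem}

Property (a) restricts each decision-maker's behaviour separately, and does not say that anyone ever keeps her prize. Property (b) gives one physical description of the environment that is valid for everybody. The environment may well permit her to invest, insure or gamble with her prize. But if (a) holds, then by \eqref{eq:sure}, these opportunities are worth nothing to anyone beyond what she could get from $M$.

The theorem also says by how much risk-aversion falls. If $(\lambda(x),q(x))\in M$ is optimal for $v$ at the prize $x$, then $\lambda(x)$ is a subgradient of $\Phi_M(v,\cdot)$ at $v(x)$. In the smooth case with $v'>0$ and $\lambda>0$, the function $u=Tv$ thus satisfies
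\[
u'=\lambda v'\qquad\text{and}\qquad u''/u'=v''/v'+\lambda'/\lambda .
\]
This is CSW's decomposition, with the endogenous probability of keeping the prize in place of their exogenous outside-option distribution.

\begin{proof}[Sketch proof that (a) implies (b)]
Write $Tv(x)=\Phi(v,v(x))$. By duality, $\Phi$ is the value of a menu if it is increasing and \emph{jointly} convex in $(v,\ell)$. Monotonicity comes from utilities that are flat between two prizes. As for convexity, $\Phi$ is convex in $\ell$ by (a), and convex on each hyperplane $\{(v,\ell):\ell=v(x)\}$ because the decision-maker optimises. These are only some of the directions.

To get the others, approximate $v$ by a function that climbs in steep steps. While $\ell$ stays within one step, it can be varied with $x$ held fixed, by reshaping that step. The reshaping may matter for some locations of the steps, but its effects telescope when the locations are averaged over. The averaged function is thus jointly convex while $\ell$ stays within a step, and convexity in $\ell$ glues these pieces together.
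\end{proof}

The full proof is in appendices~\ref{app:dual}--\ref{app:main}.

\subsection{Identification}

CSW show that one person's effective risk attitude bounds her `true' risk-aversion from below, and reveals nothing more. But a common exogenous outside option does restrict comparisons between people: by their Theorem~2, it preserves the ranking by risk-aversion. Under a common menu, all such restrictions vanish.

\begin{proposition}\label{pr:ident}
Let $v_1,\dots,v_m\in\cV$, no two being affine transformations of each other. Let $u_i=\phi_i\circ v_i$, where each $\phi_i$ is increasing, convex, Lipschitz and non-constant. Then there is an ex-post environment, represented by a menu, in which $Tv_i$ is a positive affine transformation of $u_i$ for every $i$.
\end{proposition}

\subsection{Beyond expected utility}

Let $W:\Delta(\overline X)\to\R$ be weakly continuous and increasing with respect to first-order stochastic dominance. Consider a decision-maker who evaluates outcome lotteries by $W$ and commits to a policy. Call an environment \emph{convex} if it is closed under mixtures of policies, as it is when she can randomise.

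\begin{proposition}\label{pr:nci}
The following are equivalent, where $p$ ranges over $\Delta^0(X)$ and $x$ over $X$:
\begin{enumerate}
\item In every convex environment $\cS$ that makes every $v\in\cV$ less risk-averse, $W(p)\geq W(x)$ implies $\sup_{S\in\cS}W(pS)\geq\sup_{S\in\cS}W(S_x)$.
\item $W(p)\geq W(x)$ implies $W(\lambda p+(1-\lambda)q)\geq W(\lambda x+(1-\lambda)q)$ for all $\lambda\in[0,1]$ and $q\in\Delta(X)$.
\end{enumerate}
\end{proposition}

Property (b) is negative certainty independence (Dillenberger, 2010), the key axiom of cautious expected utility (Cerreia-Vioglio, Dillenberger and Ortoleva, 2015). So a convex environment that emboldens all expected-utility maximisers also emboldens all cautious ones, including those who display the certainty effect.

\section{Which environments increase risk-aversion?}\label{sec:more}

The mirror image of an exogenous outside option is a \emph{ceiling:} the prize $x$ becomes $\min\{x,K\}$ for an independent random $K$, as when a counterparty holds a call option. One might expect the mirror image of Theorem~\ref{th:main} to feature a rich class of endogenous ceilings. It does not.

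\begin{theorem}\label{th:ceiling}
For any ex-post environment $\cS$, the following are equivalent:
\begin{enumerate}
\item $\cS$ makes every $v\in\cV$ more risk-averse.
\item There is an $\overline X$-valued random variable $K$ such that for each $v\in\cV$, there is a $\beta\in\R$ with $Tv(x)=\E\,v(\min\{x,K\})+\beta$ for every $x\in X$.
\end{enumerate}
\end{theorem}

The ceiling $K$ does not depend on $v$. Whatever choices the environment offers show up only in the constant $\beta$, which has no bearing on choice among prospects. The reason for the asymmetry is that optimisation makes value convex in $\ell$ within each step of the sketch above, while (a) makes it concave. It is then affine in $\ell$, and joint convexity prevents its slope from varying with $v$. The proof is in appendix~\ref{app:ceiling}. The theorem does not cover commitments made before the prize is seen.

\section{Risk-averse decision-makers}\label{sec:ra}

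The class $\cV$ contains risk-loving and S-shaped utilities. In this section, I ask what happens without them. Let $X=I^n$, where $I$ is $\R$ or $(0,+\infty)$, and let $\cC$ be the set of concave functions $X\to\R$ that are strictly increasing in each coordinate.

As these may be unbounded, I consider \emph{bounded} environments: for each $x\in X$, there is a compact $C_x\subseteq X$ such that $S_x(C_x)=1$ for every $S\in\cS$. Menus now consist of items whose lotteries have compact support. The definitions of section~\ref{sec:model}, and Observation~\ref{ob:rep} with its proof, apply verbatim with $\cC$ in place of $\cV$.

\subsection{Several goods}

\begin{theorem}\label{th:goods}
Let $n\geq2$. For any bounded environment $\cS$, the following are equivalent:
\begin{enumerate}
\item $\cS$ makes every $v\in\cC$ less risk-averse.
\item $\cS$ is represented on $\cC$ by a menu of outside options.
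\end{enumerate}
If $\cS$ is ex-post, then they are also equivalent to:
\begin{enumerate}[start=3]
\item For all $v\in\cC$ and $x,y\in X$, $v(x)=v(y)$ implies $Tv(x)=Tv(y)$.
\end{enumerate}
\end{theorem}

Property (c) concerns only sure prizes. It is the familiar precondition for risk attitudes over several goods to be comparable at all (Kihlstrom and Mirman, 1974). The theorem says that if an ex-post environment meets this precondition, then the comparison can go only one way. An analyst who is prepared to assume (c) therefore needs no model of the environment in order to conclude that observed risk-aversion is a lower bound on `true' risk-aversion.

\begin{proof}[Sketch proof]
Given two utilities and a prize for each, the indifference surfaces through these prizes can be bent so that they meet at a distant bundle $z$. This can be done while preserving concavity, and without changing the utility of any outcome attainable from the original prizes. By (c), both problems may then be evaluated at $z$, where value is increasing and subadditive in utility. Duality delivers the menu. The full proof is in appendix~\ref{app:goods}.
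\end{proof}

\subsection{Monetary alternatives}

Now let $X=\R$. For a passive environment $\{S\}$, such as a random pay schedule, write
\[
h_t(x)\coloneqq\int\min\{y,t\}\,S_x(\mathrm{d}y)
\]
for the expected outcome censored at the target $t\in\R$.

\begin{theorem}\label{th:money}
For any bounded passive environment on $X=\R$, the following are equivalent:
\begin{enumerate}
\item It makes every $v\in\cC$ less risk-averse.
\item Each $h_t$ is continuous, is increasing and convex on $(-\infty,t]$, and is constant on $[t,+\infty)$. Furthermore, $h_s^-(s)\leq h_t^+(s)$ whenever $s<t$.
\end{enumerate}
\end{theorem}

Constancy says that the distribution functions of $S_x$ and $S_y$ agree below $\min\{x,y\}$. Suppose that large prizes lead to large outcomes, in the sense that $S_y((-\infty,t])\to0$ as $y\to+\infty$ for each $t$. Then $S_x$ is concentrated on $[x,+\infty)$, so the outcome can be written $\max\{x,K_x\}$. This is an outside option whose distribution may depend on the prize, and the rest of (b) delimits the dependence that is allowed.

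\begin{example}
The decision-maker gets one outside offer, uniform on $[0,1]$. Success attracts attention: with probability $\min\{\max\{x,0\},1\}$, she gets a second, independent one. She takes the best of her prize and her offers. For $0<x<\min\{t,1\}$,
\[
h_t'(x)=x-x^2(1-x)+\int_x^{\min\{t,1\}}s(1-s)\dd s
\quad\text{and}\quad h_t''(x)=1-3x+4x^2>0 ,
\]
while $h_t'=0$ on $(-\infty,0)$ and $h_t'=1$ on $(1,t)$. So (b) holds. Yet no menu represents this environment on $\cC$. To see why, let $w(y)\coloneqq\eps+y/2$ and $v\coloneqq\min\{\id,w\}$. Then $v\leq w$ and $v(\eps)=w(0)$, so \eqref{eq:sure} would give $Tv(\eps)\leq Tw(0)$. But $Tv(\eps)-Tw(0)=\eps/12+O(\eps^2)$, which is positive for small $\eps>0$. Theorem~\ref{th:goods} therefore fails for $n=1$.
\end{example}

I do not have a comparable characterisation for non-passive environments when there is one good and only risk-averse decision-makers are considered. One leading case is easily settled, however.

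\begin{remark}
Suppose that after seeing $x\in\R$, the decision-maker picks $Z$ from a fixed, uniformly bounded family of random variables, and gets $x+Z$. If this makes every $v\in\cC$ less risk-averse, then $Tv=v$ for every $v\in\cC$. To prove this, let $m\coloneqq\sup\E Z$, and let $v\in\cC$ be affine with slope $a$ near $-\infty$ and affine with slope $b<a$ near $+\infty$. Write $Tv=\phi\circ v$. The convex function $\phi-\id$ equals $am$ near $-\infty$ and $bm$ near $+\infty$, so it is constant. Hence $m=0$ and $Tv=v$. Every member of $\cC$ agrees with such a $v$ on any given compact interval, which proves the assertion.
\end{remark}

\appendix

\section{A duality lemma}\label{app:dual}

The following is a version of a standard argument (compare Gilboa and Schmeidler, 1989).

\begin{lemma}\label{le:dual}
Let $C$ be a compact metric space. Let $D$ be a set of pairs $(w,k)$, where $k\in\R$ and $w$ is a real function, on a fixed superset of $C$, that is continuous on $C$. Suppose that $D$ is closed under addition and under $(w,k)\mapsto(\alpha w+\beta,\alpha k+\beta)$ for $\alpha>0$ and $\beta\in\R$. Let $\Phi:D\to\R$ be subadditive, with $\Phi(\alpha w+\beta,\alpha k+\beta)=\alpha\Phi(w,k)+\beta$.

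Fix $(v,\ell)\in D$, and suppose that $\Phi(w,k)\geq\Phi(v,\ell)$ whenever $w\geq v$ on $C$ and $k\geq\ell$. Then there are $\lambda\in[0,1]$ and a Borel measure $\nu$ on $C$ of mass $1-\lambda$ such that
\begin{equation}\label{eq:dom}
\lambda k+\int w\dd\nu\leq\Phi(w,k)\quad\text{for all $(w,k)\in D$,}
\end{equation}
with equality at $(v,\ell)$.
\end{lemma}

\begin{proof}
Let $E$ be the space of continuous functions on $C$ with one isolated point adjoined. View each $(w|_C,k)$ as a member of $E$, and let $e_0\coloneqq(v|_C,\ell)$. For $e\in E$, define
\[
N(e)\coloneqq\inf\{\Phi(w,k):(w,k)\in D,\ (w|_C,k)\geq e\}<+\infty .
\]
Then $N$ is increasing and subadditive, $N(\alpha e+\beta)=\alpha N(e)+\beta$, and $N(e_0)=\Phi(v,\ell)$. It is finite, since $N(e_0)\leq N(e)+N(e_0-e)$, and hence $N(0)=0$. By the Hahn--Banach theorem, there is a linear $m\leq N$ with $m(e_0)=N(e_0)$. We have $m(e)\leq N(0)=0$ for $e\leq0$, and $m(\pm1)\leq\pm1$. So $m$ is positive with $m(1)=1$, and the Riesz representation theorem yields $\lambda$ and $\nu$.
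\end{proof}

\section{Monotonicity and convexity lemmata}\label{app:lemmas}

In appendices~\ref{app:lemmas}--\ref{app:ceiling}, I take $X=(0,1)$. This is without loss, as Theorems~\ref{th:main} and~\ref{th:ceiling} are unaffected by an increasing homeomorphism of $X$. Let $\cW\supseteq\cV$ be the set of continuous increasing functions on $[0,1]$.

Say that $T$ \emph{convexifies} (\emph{concavifies}) if for each $v\in\cV$, $Tv=\phi_v\circ v$ for an increasing convex (concave) $\phi_v$. Throughout this appendix, assume that $T$ does one or the other.

\begin{lemma}\label{le:mono}
If $w\leq w'$ in $\cW$ and $x,y\in X$ satisfy $w(x)\leq w'(y)$, then $Tw(x)\leq Tw'(y)$.
\end{lemma}

\begin{proof}
Suppose first that $w=w'$. The function $Tw$ is increasing, being the limit of $T(w+\eps\,\id)$ as $\eps\searrow0$. So it suffices to show that $Tw(a)=Tw(b)$ whenever $a<b$ in $X$ and $w(a)=w(b)$. Fix $a_0<a$ and $b_0>b$ in $X$, and for $\eps\in(0,1)$ define $v\in\cV$ by
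\[
v(t)\coloneqq w(t)+\eps\min\{t-a,0\}+\eps\max\{t-b,0\}+\eps^2t .
\]
We have $v(a)-v(a_0)\geq\eps(a-a_0)$ and $v(b_0)-v(b)\geq\eps(b_0-b)$, and $Tv$ is bounded uniformly in $\eps$. So the chords of $\phi_v$ over $[v(a_0),v(a)]$ and over $[v(b),v(b_0)]$ have slope $O(1/\eps)$. As $\phi_v$ is concave or convex, one of them is at least as steep as the chord over $[v(a),v(b)]$. Since $v(b)-v(a)=\eps^2(b-a)$, it follows that $0\leq Tv(b)-Tv(a)=O(\eps)$. Now let $\eps\searrow0$.

In general, let $\ell\coloneqq w(x)$ and $u\coloneqq\max\{w,\min\{\ell,w'\}\}\in\cW$. Then $w\leq u\leq w'$ and $u(x)=\ell\leq u(y)$. By the first case and the monotonicity of $T$,
\[
Tw(x)\leq Tu(x)\leq Tu(y)\leq Tw'(y).\qedhere
\]
\end{proof}

By Lemma~\ref{le:mono}, the formula $\Phi(w,w(x))\coloneqq Tw(x)$ defines an increasing function on $\{(w,\ell):w\in\cW,\ \ell\in w(X)\}$. It satisfies $\Phi(\alpha w+\beta,\alpha\ell+\beta)=\alpha\Phi(w,\ell)+\beta$ for $\alpha>0$ and $\beta\in\R$, and therefore
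\begin{equation}\label{eq:lip}
|\Phi(w,\ell)-\Phi(w',\ell')|\leq\max\{\|w-w'\|_\infty,|\ell-\ell'|\}.
\end{equation}
Approximating $w$ by $w+\eps\,\id$ shows that $\Phi(w,\cdot)$ is convex on $(w(0),w(1))$ if $T$ convexifies, and concave there if $T$ concavifies.

For a positive integer $n$, define the open convex cone
\[
\Gamma\coloneqq\{(c,\ell)\in\R^{n+1}\times\R:\ c_0<c_1<\dots<c_n,\ \ c_0<\ell<c_n\}.
\]
It is the union of the convex cones $\Gamma_i\coloneqq\{(c,\ell)\in\Gamma:c_{i-1}\leq\ell\leq c_i\}$ for $i=1,\dots,n$. For $v\in\cV$, let $c^n(v)\coloneqq(v(i/n))_{i=0}^n$.

\begin{lemma}\label{le:average}
For each $n$, there is a function $f_n:\Gamma\to\R$ such that:
\begin{enumerate}[label=(\roman*)]
\item $f_n$ is 1-Lipschitz in the supremum norm and increasing in $\ell$. It is convex in $\ell$ if $T$ convexifies, and concave in $\ell$ if $T$ concavifies.
\item $f_n$ is convex on each $\Gamma_i$.
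\item $f_n(c^n(v),\ell)\to\Phi(v,\ell)$ as $n\to\infty$, for all $v\in\cV$ and $\ell\in v(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$. Given $N\geq2$, cut each cell $[(i-1)/n,i/n]$ into $N$ equal pieces. For $j=1,\dots,N$, let $w_c^j\in\cW$ be the function which, on each cell $i$, equals $c_{i-1}$ to the left of the $j$th piece, rises affinely across that piece, and equals $c_i$ to its right. Note that $w_c^j$ is linear in $c$, and that $w_c^{j+1}\leq w_c^j$. Define
\[
F_N(c,\ell)\coloneqq\frac1N\sum_{j=1}^N\Phi(w_c^j,\ell)\quad\text{for $(c,\ell)\in\Gamma$.}
\]
Each summand is positively homogeneous, is at most $\|c\|_\infty$ in absolute value, and has the properties in (i). By the Arzel\`a--Ascoli theorem, a subsequence of $(F_N)_N$ converges pointwise. Its limit $f_n$ is positively homogeneous and satisfies (i). Property (iii) follows from \eqref{eq:lip}, since for all $j$ and $N$,
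\[
\|w^j_{c^n(v)}-v\|_\infty\leq\max_i\,[v(i/n)-v((i-1)/n)] .
\]

For (ii), fix $(c,\ell),(c',\ell')\in\Gamma_i$ and $j<N$. Let $x\in X$ be the point that separates the $j$th and $(j+1)$th pieces of cell $i$. Then
\[
w_c^{j+1}(x)=c_{i-1}\leq\ell\leq c_i=w_c^j(x),
\]
so some convex combination $u$ of $w_c^{j+1}$ and $w_c^j$ has $u(x)=\ell$. Likewise, some convex combination $u'$ of $w_{c'}^{j+1}$ and $w_{c'}^j$ has $u'(x)=\ell'$, at the same point $x$. Since $\Phi$ is increasing and $T$ is subadditive,
\begin{align*}
\Phi(w_{c+c'}^{j+1},\ell+\ell')&\leq\Phi(u+u',\ell+\ell')=T(u+u')(x)\\
&\leq Tu(x)+Tu'(x)=\Phi(u,\ell)+\Phi(u',\ell')\\
&\leq\Phi(w_c^j,\ell)+\Phi(w_{c'}^j,\ell').
\end{align*}
Summing over $j=1,\dots,N-1$ and dividing by $N$ gives
\[
F_N(c+c',\ell+\ell')\leq F_N(c,\ell)+F_N(c',\ell')+\tfrac2N\bigl(\|c\|_\infty+\|c'\|_\infty\bigr).
\]
So $f_n$ is subadditive on $\Gamma_i$. Being positively homogeneous, it is convex there.
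\end{proof}

\begin{lemma}\label{le:glue}
If $f:\Gamma\to\R$ is Lipschitz, convex on each $\Gamma_i$, and convex in $\ell$, then it is convex.
\end{lemma}

\begin{proof}
Fix $\gamma_0,\gamma_1\in\Gamma$. For small $\delta>0$, the function
\[
g(s,t)\coloneqq f\bigl((1-s)\gamma_0+s\gamma_1+(0,t)\bigr)
\]
is defined on $Q\coloneqq(-\delta,1+\delta)\times(-\delta,\delta)$, and it is convex in $t$. For $0<i<n$, the equation $\ell=c_i$ describes a non-vertical line in the $(s,t)$-plane. Call its intersection with $Q$ a \emph{wall.} The walls are disjoint, and they cut $Q$ into regions on each of which (adjacent walls included) $g$ is convex. In particular, $g$ is convex along each wall, so is differentiable along it except at countably many points.

Fix a height $t$ such that the horizontal line at that height contains no wall and none of these exceptional points. This excludes only countably many $t$. The function $g(\cdot,t)$ is continuous, and is convex between the finitely many points at which the line crosses a wall.

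Consider such a crossing, and let $b$ be the slope of the wall. Let $d(\cdot)$ be the one-sided directional derivative of $g$ at the crossing. It exists and is finite, and it is subadditive on each of the two closed half-planes bounded by the span of $(1,b)$. Hence
\[
d(0,-b)\leq d(1,0)+d(-1,-b)\qquad\text{and}\qquad d(0,b)\leq d(-1,0)+d(1,b).
\]
Differentiability along the wall gives $d(1,b)+d(-1,-b)=0$, and convexity in $t$ gives $d(0,-b)+d(0,b)\geq0$. Adding the two displayed inequalities thus yields $d(1,0)+d(-1,0)\geq0$. In other words, the slope of $g(\cdot,t)$ does not fall at the crossing.

So $g(\cdot,t)$ is convex for all but countably many $t$. By continuity, $g(\cdot,0)$ is convex.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

By Observation~\ref{ob:rep}, (b) implies (a), and for the converse it suffices to find a menu that satisfies \eqref{eq:sure}. So suppose that (a) holds. Then $T$ convexifies. Let $D\coloneqq\{(v,\ell):v\in\cV,\ v(0)<\ell<v(1)\}$, a convex cone.

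By Lemmata~\ref{le:average} and~\ref{le:glue}, each $f_n$ is convex. Since $c^n$ is linear, Lemma~\ref{le:average}(iii) shows that $\Phi$ is convex on $D$, and hence subadditive. It is also increasing, so Lemma~\ref{le:dual} applies at every point of $D$, with $C=[0,1]$. Let $\overline M$ be the set of all pairs $(\lambda,\nu)$ that satisfy \eqref{eq:dom}, where $\lambda\in[0,1]$ and $\nu$ is a measure on $[0,1]$ of mass $1-\lambda$. This set is compact in the topology of weak convergence, and
\begin{equation}\label{eq:max}
Tv(x)=\max_{(\lambda,\nu)\in\overline M}\Bigl[\lambda v(x)+\int v\dd\nu\Bigr]\quad\text{for all $v\in\cV$ and $x\in X$.}
\end{equation}
Let $M$ be the set of $(\lambda,q)\in[0,1]\times\Delta(X)$ such that $(\lambda,(1-\lambda)q)\in\overline M$. To obtain \eqref{eq:sure}, it remains to show that the maximum in \eqref{eq:max} can be approached by pairs that put no mass on the end-points $0$ and $1$, which lie outside $X$.

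Fix $v\in\cV$, $x\in X$ and $\eps>0$. Choose $S\in\cS$ with $\int v\dd S_x\geq Tv(x)-\eps$, and for each $j\geq1$ choose $\delta_j\in(0,x)$ with $S_x((0,\delta_j))\leq2^{-j}\eps$. Define $v_m\in\cV$ by
\[
v_m(t)\coloneqq v(t)-\sum_{j=1}^m\max\{1-t/\delta_j,0\}.
\]
Then $v_m(x)=v(x)$ and $Tv_m(x)\geq\int v_m\dd S_x\geq Tv(x)-2\eps$. By \eqref{eq:max}, the sets
\[
\Bigl\{(\lambda,\nu)\in\overline M:\ \lambda v(x)+\int v_m\dd\nu\geq Tv(x)-2\eps\Bigr\}
\]
are non-empty. They are compact and decreasing in $m$, so have a common element $(\lambda,\nu)$. Since $\int v_m\dd\nu\leq\int v\dd\nu-m\,\nu(\{0\})$ for every $m$, we have $\nu(\{0\})=0$ and $\lambda v(x)+\int v\dd\nu\geq Tv(x)-2\eps$.

Finally, move any mass that $\nu$ puts on $1$ to a point $y\in X$ with $v(y)\geq v(1)-\eps$. This preserves \eqref{eq:dom}, as members of $\cV$ are increasing, and it lowers $\int v\dd\nu$ by at most $\eps$. So $M$ is non-empty and $Tv(x)-3\eps\leq\Phi_M(v,v(x))\leq Tv(x)$. \qed

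\section{Proof of Theorem~\ref{th:ceiling}}\label{app:ceiling}

Since $\cS$ is ex-post, Pratt's theorem says that (a) holds if and only if $T$ concavifies. This follows from (b), because $\ell\mapsto\E\min\{\ell,v(K)\}$ is increasing and concave.

Conversely, suppose that $T$ concavifies, and let $f_n$ be as in Lemma~\ref{le:average}. On the interior of $\Gamma_i$, it is convex, and concave in $\ell$. So it has the form $\sigma_i(c)\ell+\tau_i(c)$ there, with $\sigma_i$ continuous. Near any interior point, a mollification of $f_n$ is smooth, convex and affine in $\ell$. Its Hessian is positive semi-definite with a zero $(\ell,\ell)$ entry, so the whole $\ell$th row vanishes. Thus the mollifications of $\sigma_i$ are locally constant, and hence so is $\sigma_i$. As its domain is connected, $\sigma_i$ is a constant.

By Lemma~\ref{le:average}(i), $1\geq\sigma_1\geq\dots\geq\sigma_n\geq0$. Let $\Lambda_n:X\to[0,1]$ be the decreasing function that equals $\sigma_i$ on $X\cap[(i-1)/n,i/n)$. For all $v\in\cV$ and $x<y$ in $X$,
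\[
f_n(c^n(v),v(y))-f_n(c^n(v),v(x))=\int_x^y\Lambda_n\dd v .
\]
By Helly's selection theorem, a subsequence of $(\Lambda_n)_n$ converges pointwise to a decreasing $\Lambda:X\to[0,1]$, which does not depend on $v$. Let $K$ be $[0,1]$-valued, with $\PP(K>t)=\Lambda(t)$ at every continuity point $t$ of $\Lambda$. Lemma~\ref{le:average}(iii), bounded convergence and the continuity of $v$ give
\[
Tv(y)-Tv(x)=\int_x^y\PP(K>t)\dd v(t)=\E\,v(\min\{y,K\})-\E\,v(\min\{x,K\}),
\]
which is (b). \qed

\section{Proof of Proposition~\ref{pr:ident}}

Rescale each $\phi_i$ so that $\sup\phi_i^+=1$. Following CSW, let $K_i$ take values in $X\cup\{-\infty\}$, with $\PP(K_i\leq x)=\phi_i^+(v_i(x))$ for $x\in X$. Viewed as functions of $v_i(x)$, both $\E\,v_i(\max\{x,K_i\})$ and $u_i(x)$ are convex with right-hand derivative $\phi_i^+$, so they differ by a constant.

Next, separate the types by lotteries, as in Abreu and Matsushima (1992). Choose a finite $Y\subseteq X$, with at least two points, on which no two of the $v_i$ are affinely related. Let $e_i\in\R^Y$ be $v_i|_Y$, shifted to sum to zero and scaled to have unit Euclidean length. These vectors are distinct. Let $r_i$ be the uniform lottery on $Y$ plus $\eta e_i$, with $\eta>0$ small. By the Cauchy--Schwarz inequality, $\int v_i\dd r_i>\int v_i\dd r_j$ for $j\neq i$.

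Let the decision-maker pick an index $j$ after seeing her prize $x$. She then gets $r_j$ with probability $1-\eps$, and $\max\{x,K_j\}$ otherwise, so that
\[
Tv(x)=\max_j\Bigl[(1-\eps)\int v\dd r_j+\eps\,\E\,v(\max\{x,K_j\})\Bigr].
\]
This is increasing and convex in $v(x)$, so the environment is represented by a menu, by Theorem~\ref{th:main}. As the $v_i$ are bounded, for small $\eps>0$ the choice $j=i$ is optimal for $v_i$ at every prize. Then $Tv_i$ equals $\eps u_i$ plus a constant. \qed

\section{Proof of Proposition~\ref{pr:nci}}

To get (b) from (a), use the passive environment in which $S_x$ is the mixture $\lambda x+(1-\lambda)q$.

For the converse, I use the following fact. Let $A\subseteq\Delta(\overline X)$ be compact and convex, and let $r\in\Delta(\overline X)$ satisfy $\int v\dd r\leq\max_{r'\in A}\int v\dd r'$ for every $v\in\cV$. Then some $r'\in A$ first-order stochastically dominates $r$. Indeed, $\cV$ is convex, so by the minimax theorem (Sion, 1958),
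\[
\max_{r'\in A}\,\inf_{v\in\cV}\int v\dd(r'-r)=\inf_{v\in\cV}\,\max_{r'\in A}\int v\dd(r'-r)\geq0 .
\]

Suppose that (b) holds. By continuity, it holds for all $q\in\Delta(\overline X)$. Let $\cS$ be as in (a). By Theorem~\ref{th:main}, it is represented by a menu $M$. Let $\widehat M$ be the closed convex hull of $\{(\lambda,(1-\lambda)q):(\lambda,q)\in M\}$, where the second coordinate is viewed as a measure on $\overline X$. This set is compact.

Suppose that $W(p)\geq W(x)$, and fix $S\in\cS$. By \eqref{eq:sure} and the fact above, $S_x$ is dominated by $\lambda x+\nu$ for some $(\lambda,\nu)\in\widehat M$. For every $v\in\cV$, \eqref{eq:rep} gives $\int v\dd(\lambda p+\nu)\leq\Phi_M(v,\int v\dd p)\leq U_v(p)$. So by the fact again, $\lambda p+\nu$ is dominated by a member of the closure of the convex set $\{pS':S'\in\cS\}$. Hence
\[
W(S_x)\leq W(\lambda x+\nu)\leq W(\lambda p+\nu)\leq\sup_{S'\in\cS}W(pS'),
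\]
where the middle inequality is (b). \qed

\section{Proof of Theorem~\ref{th:goods}}\label{app:goods}

By Observation~\ref{ob:rep}, (b) implies (a), and degenerate prospects show that (a) implies (c). I shall prove that in any bounded environment, (c) implies that \eqref{eq:sure} holds on $\cC$ for some menu $M$. This suffices. It shows, via Observation~\ref{ob:rep}, that (a) implies (b). And if $\cS$ is ex-post, it shows that (c) implies (a), by Pratt's theorem, since $\Phi_M(v,\cdot)$ is increasing and convex.

\begin{claim}
For any non-empty compact $C\subseteq X$, any $v,w\in\cC$ and any $\ell,k\in\R$, there are $z\in X$ and $\tilde v,\tilde w\in\cC$ such that $\tilde v=v$ and $\tilde w=w$ on $C$, $\tilde v(z)=\ell$ and $\tilde w(z)=k$.
\end{claim}

\begin{proof}[Proof of the claim]
The supergradients of $v$ at points of $C$ form a compact set (Rockafellar, 1970, Theorem~24.7). Their coordinates are strictly positive because $v$ is strictly increasing, so they all lie in $[\delta,1/\delta]^n$ for some $\delta>0$. Hence
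\[
v^C(y)\coloneqq\inf\{v(x)+g\cdot(y-x):\ x\in C,\ g\text{ a supergradient of $v$ at $x$}\}
\]
defines a member of $\cC$ that agrees with $v$ on $C$. Define $w^C$ likewise.

Fix $z_1\in I$ strictly below the first coordinate of every point of $C$, and let $z\coloneqq(z_1,R,\dots,R)$. As $n\geq2$, both $v^C(z)$ and $w^C(z)$ tend to $+\infty$ with $R$. Fix $R$ so large that $v^C(z)\geq\ell$ and $w^C(z)\geq k$. Let
\[
L(y)\coloneqq B(y_1-z_1)+\sum_{i=2}^n(y_i-R),
\]
with $B>0$ so large that $\ell+L\geq v$ and $k+L\geq w$ on $C$. Then $\tilde v\coloneqq\min\{v^C,\ell+L\}$ and $\tilde w\coloneqq\min\{w^C,k+L\}$ have the required properties.
\end{proof}

Suppose that (c) holds, and enlarge each $C_x$ so that it contains $x$. Since $Tv(x)$ depends only on the restriction of $v$ to $C_x$, (c) implies that for $u,v\in\cC$ and $x,z\in X$,
\begin{equation}\label{eq:move}
\text{if $u=v$ on $C_x$ and $u(z)=v(x)$, then }Tu(z)=Tu(x)=Tv(x).
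\end{equation}
By (c), $\Phi(v,v(x))\coloneqq Tv(x)$ is well defined on $D\coloneqq\{(v,v(x)):v\in\cC,\ x\in X\}$. It commutes with positive affine maps, as Lemma~\ref{le:dual} requires. I check the other hypotheses of that lemma.

Fix $v,w\in\cC$ and $x,y\in X$. The number $v(x)+w(y)$ lies between the values of $v+w$ at the coordinate-wise minimum and maximum of $x$ and $y$. So it equals $(v+w)(x')$ for some $x'\in X$, which shows that $D$ is closed under addition. Apply the claim with $C=C_x\cup C_y\cup C_{x'}$, $\ell=v(x)$ and $k=w(y)$. By \eqref{eq:move},
\[
T(v+w)(x')=T(\tilde v+\tilde w)(z)\leq T\tilde v(z)+T\tilde w(z)=Tv(x)+Tw(y),
\]
so $\Phi$ is subadditive. Suppose in addition that $w\geq v$ on $C_x$ and $w(y)\geq v(x)$. Then $u\coloneqq\min\{\tilde v,\tilde w\}\in\cC$ agrees with $v$ on $C_x$ and has $u(z)=v(x)$. So by \eqref{eq:move},
\[
Tv(x)=Tu(z)\leq T\tilde w(z)=Tw(y).
\]

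Lemma~\ref{le:dual} therefore applies at each $(v,v(x))\in D$, with $C=C_x$. It yields an item $(\lambda,q)$, with $q$ supported in $C_x$, such that $\lambda w(y)+(1-\lambda)\int w\dd q\leq Tw(y)$ for all $w\in\cC$ and $y\in X$, with equality at $(w,y)=(v,x)$. The menu of all these items satisfies \eqref{eq:sure}. \qed

\section{Proof of Theorem~\ref{th:money}}

Here $T$ is linear, and (a) says that $Tv$ is an increasing convex transformation of $v$ for each $v\in\cC$. Let $h\coloneqq T\,\id$.

Suppose that (a) holds. Then $h$ is convex, hence continuous. Taking $v=\min\{\id,t\}+\eps\,\id$ shows that $h_t+\eps h$ is continuous and increasing, has finite one-sided derivatives, and is convex on each side of $t$. So $h_t$ is continuous with finite one-sided derivatives, and letting $\eps\searrow0$ shows that it is increasing, and convex on each side of $t$. Since $h_t\leq t$, it must be constant on $[t,+\infty)$.

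Now fix $s<t$, and take $v=\min\{\id,s\}+\eta\min\{\id,t\}+\eps\,\id$ with $\eta,\eps>0$. Convexity of the transformation at $v(s)$ requires that
\[
\frac{h_s^-(s)+\eta h_t^-(s)+\eps h^-(s)}{1+\eta+\eps}\leq\frac{\eta h_t^+(s)+\eps h^+(s)}{\eta+\eps}.
\]
Letting $\eps\searrow0$ and then $\eta\searrow0$ gives $h_s^-(s)\leq h_t^+(s)$.

Conversely, suppose that (b) holds. Consider $w=\sum_{i=1}^m\mu_i\min\{\id,t_i\}$, where $t_1<\dots<t_m$ and each $\mu_i>0$. The function $Tw=\sum_i\mu_ih_{t_i}$ is continuous and increasing. It is convex on $(-\infty,t_1]$ and on each $[t_j,t_{j+1}]$, where $w$ is affine with positive slope. At $t_j$ with $j<m$,
\[
\frac{(Tw)^-(t_j)}{w^-(t_j)}=\frac{\sum_{i\geq j}\mu_ih_{t_i}^-(t_j)}{\sum_{i\geq j}\mu_i}\leq\frac{\sum_{i>j}\mu_ih_{t_i}^+(t_j)}{\sum_{i>j}\mu_i}=\frac{(Tw)^+(t_j)}{w^+(t_j)},
\]
because for each $i>j$, both $h_{t_i}^-(t_j)$ and $h_{t_j}^-(t_j)$ are at most $h_{t_i}^+(t_j)$. So $Tw$ is an increasing convex transformation of $w$ on $(-\infty,t_m)$. That is, for $x<y<z<t_m$,
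\begin{equation}\label{eq:three}
0\leq[Tw(y)-Tw(x)]\,[w(z)-w(y)]\leq[Tw(z)-Tw(y)]\,[w(y)-w(x)].
\end{equation}

Fix $v\in\cC$ and $x<y<z$. Choose an interval $[a,b]$ whose interior contains these three points and the supports of $S_x$, $S_y$ and $S_z$. On $[a,b]$, the function $v$ is a uniform limit of its piecewise affine interpolants, and each of these equals a constant plus some such $w$ with $t_m=b$. So \eqref{eq:three} holds with $v$ in place of $w$, which gives (a). \qed

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Abreu, D., \& Matsushima, H. (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica, 60}, 993--1008.
\item Bodie, Z., Merton, R. C., \& Samuelson, W. F. (1992). Labor supply flexibility and portfolio choice in a life cycle model. \emph{Journal of Economic Dynamics and Control, 16}, 427--449.
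\item Cerreia-Vioglio, S., Dillenberger, D., \& Ortoleva, P. (2015). Cautious expected utility and the certainty effect. \emph{Econometrica, 83}, 693--728.
\item Chetty, R., \& Szeidl, A. (2007). Consumption commitments and risk preferences. \emph{Quarterly Journal of Economics, 122}, 831--877.
\item Curello, G., Sinander, L., \& Whitmeyer, M. (2025). Outside options and risk attitude. arXiv:2509.14732.
\item Dillenberger, D. (2010). Preferences for one-shot resolution of uncertainty and Allais-type behavior. \emph{Econometrica, 78}, 1973--2004.
\item Gilboa, I., \& Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics, 18}, 141--153.
\item Gollier, C. (2005). Does flexibility enhance risk tolerance? IDEI working paper 390.
\item Gollier, C., Lindsey, J., \& Zeckhauser, R. J. (1997). Investment flexibility and the acceptance of risk. \emph{Journal of Economic Theory, 76}, 219--241.
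\item Gollier, C., \& Pratt, J. W. (1996). Risk vulnerability and the tempering effect of background risk. \emph{Econometrica, 64}, 1109--1123.
\item Kihlstrom, R. E., \& Mirman, L. J. (1974). Risk aversion with many commodities. \emph{Journal of Economic Theory, 8}, 361--388.
\item Kreps, D. M., \& Porteus, E. L. (1979). Temporal von Neumann--Morgenstern and induced preferences. \emph{Journal of Economic Theory, 20}, 81--109.
\item Machina, M. J. (1984). Temporal risk and the nature of induced preferences. \emph{Journal of Economic Theory, 33}, 199--231.
\item Mossin, J. (1969). A note on uncertainty and preferences in a temporal context. \emph{American Economic Review, 59}, 172--174.
\item Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica, 32}, 122--136.
\item Rockafellar, R. T. (1970). \emph{Convex analysis.} Princeton University Press.
\item Ross, S. A. (2004). Compensation, incentives, and the duality of risk aversion and riskiness. \emph{Journal of Finance, 59}, 207--225.
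\item Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics, 8}, 171--176.
\item Spence, M., \& Zeckhauser, R. (1972). The effect of the timing of consumption decisions and the resolution of lotteries on the choice of lotteries. \emph{Econometrica, 40}, 401--403.
\item Whitmeyer, M. (2026a). To gamble, perchance to grow. arXiv:2606.19175.
\item Whitmeyer, M. (2026b). Inverse comparative statics. arXiv:2612.26926.
\item Yaari, M. E. (1969). Some remarks on measures of risk aversion and on their uses. \emph{Journal of Economic Theory, 1}, 315--329.
\end{list}

\end{document}
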